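\documentclass[epj,final]{svjour}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\newcommand{\rr}{\mathbf{r}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}

\title{The lifetime of supercooled superfluids in Monte Carlo simulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{
We prove that exchange symmetry alone can change the lifetime of a
supercooled fluid, in a path integral Monte Carlo simulation, from
polynomial to exponential in the number $N$ of particles. We work at
high density in a periodic box, with an arbitrary bounded pair potential
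whose strength is inversely proportional to the density. For bosons and
for distinguishable particles we find the sharp limit of metastability.
On one side of it a quenched fluid survives $e^{cN}$ steps, and on the
other it orders within $O(N^2)$ steps. For soft cores this gives an
explicit window in which the Bose equilibrium is a solid, the bosons
nevertheless stay fluid and fully superfluid, and the distinguishable
particles order quickly. At higher temperature the effect of exchange is
reversed. We also obtain the imaginary time dynamics of the metastable
state, which can develop a plateau without any arrest.
}

\maketitle

A liquid taken below its freezing point need not crystallize at once.
If a free energy barrier separates it from the solid it survives as a
supercooled liquid, and its lifetime decides whether it can be cooled
further towards a glass. A single experiment or simulation of finite
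length cannot tell such a barrier from a slow transient. What tells them
apart is how the lifetime grows with the number of particles that must
take part in the transformation.

The statistics of the particles enters this question below the degeneracy
temperature $T_D$, given by $k_BT_D=2\lambda\rho^{2/3}$. Here $\rho$ is
the density and $\lambda=\hbar^2/2m$ for particles of mass $m$. A
supercooled Bose liquid can then be superfluid, and it has been proposed
that it can freeze into a superglass \cite{superglass,Biroli}.

Using Path Integral Monte Carlo (PIMC) \cite{Ceperley}, Boninsegni
{\sl et al.} \cite{jamming} found that distinguishable particles, or
{\sl boltzmannons}, crystallize where bosons stay fluid. They argued that
long exchange cycles raise the nucleation barrier. For soft cores Cinti
{\sl et al.} \cite{Cinti} found instead that exchange favors the crystal.
Fantoni \cite{Fantoni} quenched about fifty square-well bosons and saw a
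superfluid persist for $5\times10^4$ blocks. He attributed this to
exchange, and he read a plateau in the imaginary time density correlation
as the approach to an arrested state. These studies are numerical and
give no bound on a lifetime.

Rigorous work on the metastability of mean-field fluids has concentrated
on classical particles. It goes back to the restricted ensembles of
Penrose and Lebowitz \cite{Penrose}, and now includes exit times of
interacting diffusions from local minima and from saddles
\cite{Gvalani,Monmarche,Banerjee}. We know of no such result for the paths
and permutations of PIMC, nor of one comparing the two statistics.

In this letter we turn the claim of Ref.~\cite{Fantoni}, that exchange
sustains a supercooled superfluid, into a theorem with a sharp range of
validity. We treat all bounded potentials in the high density, mean-field
regime. The threshold that appears is the familiar linear instability of
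the fluid, which for bosons is the closing of the roton gap
\cite{Kirzhnits,Pomeau}. The new points are that it governs the lifetime
in the simulation, and the resulting comparison between bosons and
boltzmannons. The dense hard-core state point of Ref.~\cite{Fantoni} lies
outside this regime.

Take $N$ spinless particles in a periodic cube of side $L$ and volume
$V$, at temperature $T=1/k_B\beta$, with
\begin{equation}
{\cal H}=-\lambda\sum_i\bm{\nabla}_i^2+\frac1\rho\sum_{i<l}u(\rr_i-\rr_l),
\qquad \rho=\frac NV .
\end{equation}
The function $u$ is bounded, even, and of finite range, with Fourier
transform $\hat u$. We fix $L,\beta,u$ and let $N$ grow, so that
$T\ll T_D$. Integrals over the cube, and the norms $\|\cdot\|_q$, are
normalized by $V$. Summed over periodic images, the pair potential is
$[\hat u(0)+v(\rr)]/N$. The function $v$ is bounded, has zero mean, and
has Fourier coefficients $v_\kk=\hat u(\kk)$ for $\kk\neq0$. We drop the
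constant $\hat u(0)$ and write $\varepsilon_k=\lambda k^2$. The letters
$c,C$ denote positive constants independent of $N$, and $N$ is always
taken large.

In the primitive approximation \cite{Ceperley} there are $n_\tau\ge2$
time-slices, a time-step $\tau=\beta/n_\tau$ apart, each holding $N$ beads
$\rr_i(j)$. A link between beads on consecutive slices has weight
$p_\tau(\rr-\rr')$, where
$p_t(\rr)=\sum_\kk e^{-t\varepsilon_k+i\kk\cdot\rr}$ is bounded above and
below by positive constants. Each boltzmannon path closes on itself,
while boson paths close through any permutation. The product of the link
weights defines the ideal gas probability measure $\nu$, with average
$\EE_0$. The interacting system has weight $e^{-U}\nu$, where $U=U[v]$ is
the inter-action
\begin{equation}
U[v]=\frac\tau N\sum_j\sum_{i<l}v\big(\rr_i(j)-\rr_l(j)\big).
\end{equation}

With $\rho_\kk(j)=\sum_ie^{i\kk\cdot\rr_i(j)}$, the imaginary time density
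correlation is $F_\kk(j\tau)=\langle\rho_{-\kk}(0)\rho_\kk(j)\rangle/N$,
and $S(\kk)=F_\kk(0)$ is the structure factor. We measure order by
$D=D[v]$, where
\begin{equation}
D[v]^2=\frac1{n_\tau N^2}\sum_j\sum_\kk v_\kk^2|\rho_\kk(j)|^2 .
\end{equation}
This is the mean square of the mean field
$N^{-1}\sum_iv(\rr-\rr_i(j))$. It is small in a fluid and of order one in
the presence of Bragg peaks. Moving one bead changes $D$ by $O(1/N)$.

Each link is also assigned a displacement in $\mathbb R^3$, drawn among
the periodic images with their Gaussian weights. If $\YY$ is the sum of
all displacements, the superfluid fraction is
$\rho_s/\rho=\langle\YY^2\rangle/6\lambda\beta N$ \cite{Pollock}.

For the ideal gas, $F_\kk$ tends to a limit $f_\kk$ as $N\to\infty$
(Lemma~\ref{l:laplace} below). For bosons and for distinguishable
particles respectively,
\begin{align}
f^B_\kk(t)&=\frac{\cosh[\varepsilon_k(\beta/2-t)]}{\sinh(\beta\varepsilon_k/2)},\\
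f^d_\kk(t)&=\frac{\sum_\qq e^{-(\beta-t)\varepsilon_q-t\varepsilon_{|\qq+\kk|}}}
{\sum_\qq e^{-\beta\varepsilon_q}} .
\end{align}
The static response and the stability parameter of the fluid are
\begin{equation}
\chi_\kk=\tau\sum_{j=0}^{n_\tau-1}f_\kk(j\tau),\qquad
\kappa=\sup_{\kk\ne0}(-v_\kk\chi_\kk).
\end{equation}

For bosons $\chi^B_\kk=\tau\coth(\tau\varepsilon_k/2)$, which lies between
$2/\varepsilon_k$ and $2/\varepsilon_k+\tau$. For boltzmannons
$\chi^d_\kk\le\beta$, and Poisson summation gives
$f^d_\kk(t)\to e^{-\varepsilon_kt(\beta-t)/\beta}$ as $L\to\infty$,
uniformly in $\kk$ and $t$. Hence for $L,n_\tau\to\infty$
\begin{equation}\label{ratio}
\frac{\chi^d_\kk}{\chi^B_\kk}\to R(x)=2xe^{-x^2}\!\int_0^xe^{s^2}ds,\qquad
x=\frac{\sqrt{\beta\varepsilon_k}}2 .
\end{equation}
In terms of Dawson's function ${\cal D}$ we have
$R=2x{\cal D}=1-{\cal D}'$. At a zero of ${\cal D}'$ one has
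${\cal D}''=-2{\cal D}<0$. So $R>1$ exactly when $x$ lies beyond the
unique maximum of ${\cal D}$, at $x_*=0.9241\ldots$. Exchange thus makes a
density wave stiffer when $\beta\varepsilon_k>4x_*^2\approx3.42$, and
softer otherwise.

We now specify the simulation. For bosons we allow the open
configurations of the worm algorithm \cite{worm}. Such a configuration is
obtained from a closed one by erasing up to $n_\tau$ consecutive links and
the beads between them. Its weight is the product of the remaining link
weights, of $e^{-U}$ for the remaining beads, and of a factor at most
$N^C$ depending on the number of erased links. Let $\ww$ be the total
weight, normalized to equal $e^{-U}\nu$ on closed configurations. Let
$\mu$ be the probability measure proportional to $\ww$.

Restoring the erased beads anywhere changes $U$ by $O(1)$ and $D$ by
$O(1/N)$. Moreover a closed configuration can be opened in at most
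$Nn_\tau^2$ ways. Therefore, for any set $A$ of open configurations,
\begin{equation}\label{close}
\ww(A)\le N^C\,\ww(\text{closures of }A).
\end{equation}

With a fixed probability $\gamma>0$ a step is a one-bead {\sl wiggle}. It
picks one of the $Nn_\tau$ labels at random. If that bead has two
neighbors, a new position is proposed from the free particle law given
the neighbors and accepted with the Metropolis rule. Otherwise nothing
happens. With probability $1-\gamma$ the step is {\sl any} move preserving
$\mu$, such as a longer wiggle, a displacement, a swap, or the opening or
closing of a worm. The run is a {\sl quench}: it starts from $\nu$. Our
first two results hold for both statistics, each with its own $\kappa$.

\begin{theorem}\label{t:slow}
Let $\kappa<1$ and let $\delta>0$ be small enough. Suppose that no step
changes $D$ by more than $\delta$. Then
\[
{\rm Prob}(D>\delta\text{ within }n\text{ steps})\le C(n+1)e^{-cN}.
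\]
Both $\delta$ and $c$ can be chosen independent of $n_\tau$, as long as
$\kappa$ stays bounded away from $1$.
\end{theorem}

The condition on the steps holds whenever a step moves $o(N)$ beads,
however it reconnects the paths.

\begin{theorem}\label{t:fast}
Let $\kappa>1$ and let $\delta>0$ be small enough. Then
\[
\frac1n\sum_{m<n}{\rm Prob}(D\le\delta\text{ at step }m)
\le C\Big(\frac{N^2}n+\frac1N\Big).
\]
\end{theorem}

So for $\kappa>1$ a run much longer than $N^2$ steps spends almost all of
its time ordered. For $\kappa<1$ the metastable state is described by the
{\sl restricted ensemble}, which is $e^{-U}\nu$ conditioned on
$D\le\delta$.

\begin{theorem}\label{t:state}
For bosons with $\kappa<1$ and small $\delta$, the restricted ensemble has,
as $N\to\infty$, $\rho_s/\rho\to1$ and
\begin{equation}\label{Fk}
F_\kk(t)\to\frac{\sinh\tau\varepsilon_k}{\sinh\tau E_\kk}\,
\frac{\cosh[E_\kk(\beta/2-t)]}{\sinh(\beta E_\kk/2)}
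\end{equation}
for $\kk\ne0$ and $t=j\tau$. Here $E_\kk>0$ is defined by
$\cosh\tau E_\kk=\cosh\tau\varepsilon_k+\tau v_\kk\sinh\tau\varepsilon_k$.
\end{theorem}

Now take a soft core. By this we mean $u=gu_1$ with $g>0$, where $u_1$ is
radial, $\hat u_1(0)>0$, and $\hat u_1$ takes some negative values. Let
$k_0$ maximize $-\hat u_1(k)/k^2$, and put
\begin{equation}
g_*=\frac{\lambda k_0^2}{2|\hat u_1(k_0)|},\qquad
x_0=\frac{\sqrt{\beta\lambda k_0^2}}2 .
\end{equation}

\begin{corollary}\label{c:window}
Suppose that
\begin{equation}\label{window}
\max\{0.95,\,1/R(x_0)\}<g/g_*<1 .
\end{equation}
This interval is nonempty at every temperature with
$0<k_BT<\lambda k_0^2/4x_*^2$. For all sufficiently large $L$ and $n_\tau$
the following hold.

(i) The Bose equilibrium is ordered. It has $S(\kk)\ge cN$ at some $\kk$
with $\hat u(\kk)<0$, and it gives the set $D\le\delta$ a probability at
most $e^{-cN}$.

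(ii) Quenched bosons stay fluid for $e^{cN}$ steps, and their restricted
ensemble has $\rho_s/\rho\to1$.

(iii) Quenched boltzmannons, with the same Hamiltonian, density and
temperature, order in $O(N^2)$ steps.

If instead $g>g_*$ and $k_BT>\max_k[-\hat u(k)]$, then for large $L$ the
bosons order in $O(N^2)$ steps and the boltzmannons stay fluid for
$e^{cN}$ steps.
\end{corollary}

An example is the penetrable square well \cite{Santos}, with $u_1=1$ for
$r<\sigma$, $u_1=-u_0$ for $\sigma\le r<3\sigma/2$, and $u_1=0$ beyond. It
is a soft core for $0\le u_0<8/19$. Indeed $\hat u_1(0)>0$ in that range,
and a bounded integrable function with a jump cannot have a nonnegative
transform. For $u_0=0$ one finds $k_0\sigma\approx5.45$ and
$g_*\approx43\lambda/\sigma^5$, and the window is open for
$k_BT\lesssim8.7\lambda/\sigma^2$. At $x_0=3/2$ we have $R\approx1.28$, so
the limit of metastability of the bosons lies $28\%$ above that of the
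boltzmannons.

The proofs begin with three estimates on the ideal gas. The first shows
that the short wavelengths of $v$ are harmless, even if $v$ is
discontinuous.

\begin{lemma}\label{l:tail}
There is a constant $C_0$ with the following property. For every $b>0$
there is $\zeta>0$ such that
\[
\EE_0\exp\big(|U[\psi]|+ND[\psi]^2\big)\le C_0
\]
for all even $\psi$ of zero mean with $\|\psi\|_\infty\le b$ and
$\|\psi\|_2\le\zeta$. Neither $C_0$ nor $\zeta$ depends on $N$ or $n_\tau$.
\end{lemma}

\begin{proof}
On a single slice put
\[
I=\frac1N\sum_{i<l}\psi(\rr_i-\rr_l),\qquad
J=\frac1N\Big\|\sum_l\psi(\cdot-\rr_l)\Big\|_2^2 .
\]
The exponent is at most the average of $\beta|I|+J$ over the slices. By
Jensen's inequality it is enough to bound $\EE_0e^{\beta|I|+J}$.

First let the points be independent and uniform, as they are for
boltzmannons. In a Hilbert space, a sum of at most $N$ independent
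centered vectors of norm at most $\zeta$ has norm above $\sqrt{Ny}$ with
probability at most $2e^{-y/2\zeta^2}$ \cite[Theorem 3.5]{Pinelis}. Hence
$\EE e^{tJ}\le3$ when $4t\zeta^2\le1$. The same holds if the sum in $J$
runs over a subset of the points.

Put each point in a set $A$ independently with probability $1/2$. Then
$I$ is the average over $A$ of $2\sum_{i\in A}H(\rr_i)$, where
$H=N^{-1}\sum_{l\notin A}\psi(\cdot-\rr_l)$. Since $H$ has zero mean and
$|H|\le b$, we have $\int e^{2tH}\le\exp(2t^2e^{2|t|b}\|H\|_2^2)$. Jensen's
inequality and integration over the points of $A$ give
\[
\EE e^{tI}\le\EE\exp\big(2t^2e^{2|t|b}N\|H\|_2^2\big)\le3
\]
for any given real $t$, once $\zeta$ is small. By the Cauchy--Schwarz
inequality, $\Phi=e^{\beta|I|+J}$ then has $\|\Phi\|_m\le5$ for any given
finite $m\ge1$, once $\zeta$ is small.

For bosons let ${\cal H}_0$ be the kinetic energy and take traces over
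symmetric functions. We have $\Tr e^{-\beta{\cal H}_0}\ge1$ and
$\Tr e^{-\beta{\cal H}_0/2}\le\prod_{\kk\ne0}(1-e^{-\beta\varepsilon_k/2})^{-1}$.
Therefore
\[
\EE_0\Phi\le C\,\big\|e^{-\beta{\cal H}_0/4}\,\Phi\,e^{-\beta{\cal H}_0/4}\big\|_{\rm op}.
\]
At any positive time the heat semigroup of the circle is a contraction
from $L^2$ to $L^q$ for some $q>2$ \cite{Weissler}, and this property
passes to tensor products with the same $q$. By H\"older's inequality the
operator norm is at most $\|\Phi\|_{q/(q-2)}\le5$. \qed
\end{proof}

The second estimate concerns a finite symmetric set ${\cal K}$ of nonzero
wave-vectors. Consider arrays $h_\kk(j)$, $\kk\in{\cal K}$, with
$h_{-\kk}=\overline{h_\kk}$, and the real scalar product
$(h,h')=\tau\sum_{j,\kk}\overline{h_\kk(j)}h'_\kk(j)$. Put
$\xi_\kk(j)=\rho_\kk(j)/\sqrt N$ and
\[
(\XX h)_\kk(j)=\tau\sum_{j'}f_\kk(|j-j'|\tau)h_\kk(j').
\]
The operator $\XX$ is diagonal in $\kk$ and in the Matsubara frequency. It
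is a covariance and $f_\kk>0$, so its eigenvalues at $\kk$ lie in
$[0,\chi_\kk]$.

\begin{lemma}\label{l:laplace}
Let $\av\in\mathbb R^3$ for bosons and $\av=0$ for boltzmannons. If
$s=(\|h\|+|\av|)/\sqrt N$ is small enough, then
\begin{multline*}
\ln\EE_0\,e^{(h,\xi)+\av\cdot\YY/\sqrt N}
=\tfrac12(h,\XX h)+\beta\lambda\av^2\\+O(Ns^3+s+e^{-cN}),
\end{multline*}
uniformly in $n_\tau$.
\end{lemma}

\begin{proof}
Let $h_j(\rr)=\sum_\kk\overline{h_\kk(j)}e^{i\kk\cdot\rr}$ and consider the
one-particle operator
\[
{\cal T}=\prod_je^{\tau h_j/\sqrt N}\,e^{\tau\lambda(\bm\nabla+\av/\sqrt N)^2}.
\]
It is analytic in $(h,\av)/\sqrt N$ and equals
${\cal T}_0=e^{\beta\lambda\bm\nabla^2}$ at the origin. By H\"older's
inequality for traces, its trace norm is bounded for complex arguments
with $s\le1$, uniformly in $n_\tau$. Cauchy's estimates make all the
remainders below uniform too.

For boltzmannons the average is $(\Tr{\cal T}/\Tr{\cal T}_0)^N$, and the
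claim is the cumulant expansion for a single closed path.

For bosons the unnormalized average is the coefficient of $z^N$ in
$1/\det(1-z{\cal T})$. For small $s$, ${\cal T}$ has a simple eigenvalue
$\Lambda$ near $1$, and the rest of its spectrum lies in a fixed disc of
radius less than $1$. Write $\det(1-z{\cal T})=(1-z\Lambda)d(z)$. Then $d$
is bounded away from zero on a fixed disc of radius greater than $1$. By
the residue theorem the coefficient is
$\Lambda^N[1/d(1/\Lambda)+O(e^{-cN})]$, and $d(1/\Lambda)$ differs from its
value at the origin by $O(s)$.

It remains to expand $\ln\Lambda$. At $h=0$ the left and right
eigenvectors are constant and $\ln\Lambda=\beta\lambda\av^2/N$. The term
linear in $h$ vanishes for every $\av$, because $h_j$ has zero mean. At
$\av=0$, second order perturbation theory gives
\[
\frac{\tau^2}{2N}\sum_{j=0}^{n_\tau-1}\sum_{j'\in\mathbb Z}\sum_\kk
\overline{h_\kk(j)}\,e^{-\tau\varepsilon_k|j-j'|}h_\kk(j'),
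\]
with $h$ extended periodically. Summing over the periods produces
$f^B_\kk$, so this term is $(h,\XX h)/2N$. The remainder is $O(s^3)$. \qed
\end{proof}

The third estimate is the free energy barrier. We split $v=v'+v''$, where
$v'$ is a Fej\'er mean of $v$. Thus $v'_\kk=\theta_\kk v_\kk$ with
$0\le\theta_\kk\le1$, only finitely many $\theta_\kk$ are nonzero, and
$\|v'\|_\infty\le\|v\|_\infty$. As the order of the mean grows,
$\|v''\|_2\to0$. We write $U',D'$ and $U'',D''$ for the corresponding
functionals. Lemma~\ref{l:tail} applied to $tv''$ shows that for any
$t>0$, if the order is large enough,
\begin{equation}\label{tail}
\EE_0\exp\big(t|U''|+t^2ND''^2\big)\le C_0 .
\end{equation}

\begin{lemma}\label{l:barrier}
If $\kappa<1$ there are $p>1$ and $\alpha,\delta_0>0$ such that
\[
\EE_0\big[e^{-pU+\alpha ND^2};\,D\le\delta_0\big]\le C .
\]
They depend on $n_\tau$ only through an upper bound on $\kappa$.
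\end{lemma}

\begin{proof}
Choose $p>1$ with $p^2\kappa<1$, and let $\alpha\le1$. We have $D'\le D$
and $D^2\le2D'^2+2D''^2$. Apply H\"older's inequality with exponents $p$
and $p/(p-1)$. The factor containing $v''$ is bounded by (\ref{tail}) with
$t=p^2/(p-1)$, which fixes $v'$. It remains to bound
\begin{equation}\label{low}
\EE_0\big[e^{-p^2U'+2p\alpha ND'^2};\,D'\le\delta_0\big].
\end{equation}

Let ${\cal K}$ be the set where $v'_\kk\ne0$. Then
\begin{equation}\label{quad}
U'=\tfrac12(\xi,v'\xi)-\tfrac12\beta v'(\rr=0),\qquad
ND'^2=\|v'\xi\|^2/\beta,
\end{equation}
where $v'$ acts by multiplication by $v'_\kk$. For $\zeta>0$ put
$Q=(\xi,(\XX+\zeta)^{-1}\xi)$. Since $\XX$ commutes with $v'$,
\[
-(\xi,v'\xi)\le(\kappa+\zeta\|v\|_2)\,Q,\qquad \|v'\xi\|^2\le CQ .
\]
So for small $\zeta$ and $\alpha$ the exponent in (\ref{low}) is at most
$bQ/2+C$, with $b<1$.

By Lemma~\ref{l:laplace} there is $s_0>0$ such that
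$\EE_0e^{(h,\xi)}\le Ce^{(h,(\XX+\zeta)h)/2}$ for $\|h\|\le s_0\sqrt N$.
Chernoff's bound then shows that the component of $(\XX+\zeta)^{-1/2}\xi$
along any unit vector exceeds $y$ with probability at most $Ce^{-y^2/2}$,
provided $0\le y\le s_0\sqrt{\zeta N}$. Fix $b'\in(b,1)$. A sufficiently
fine finite net of unit vectors gives
\[
\nu(Q\ge y)\le Ce^{-b'y/2}\qquad\text{for }0\le y\le s_0^2\zeta N .
\]
On $D'\le\delta_0$ we have
$Q\le\beta N\delta_0^2/(\zeta\min_{\cal K}v_\kk'^2)$, which is within this
range if $\delta_0$ is small. Integrating the tail bounds (\ref{low}). The
only choice that depends on $n_\tau$ is the net, and it affects only $C$.
\qed
\end{proof}

{\it Proof of Theorem~\ref{t:slow}.}
Let $3\delta\le\delta_0$. By H\"older's inequality and
Lemma~\ref{l:barrier},
\[
\EE_0[e^{-U};\,\delta/2\le D\le3\delta]\le Ce^{-\alpha\delta^2N/4p}.
\]
By (\ref{close}), the shell $\Sigma=\{\delta<D\le2\delta\}$, open
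configurations included, has $\ww(\Sigma)\le e^{-c_1N}$ with
$c_1=\alpha\delta^2/8p$.

Let $A$ be the set of closed configurations with $D\le\delta$ and
$U\le c_1N/2$. Lemma~\ref{l:tail}, applied to a small multiple of $v$,
gives $\nu(A^c)\le Ce^{-cN}$. The restriction of $\nu$ to $A$ is at most
$e^{c_1N/2}\ww$, and this bound persists at every step because $\ww$ is
stationary. So the probability of starting in $A$ and being in $\Sigma$ at
a given step is at most $e^{-c_1N/2}$. A run that starts in $A$ cannot
reach $D>\delta$ without visiting $\Sigma$. Summing over the steps proves
the theorem. \qed

Lemma~\ref{l:tail} also shows that under $\nu$ the variable $U$ is bounded
in probability and $D\to0$. With Lemma~\ref{l:barrier} this gives
\begin{equation}\label{norm}
c\le\EE_0[e^{-U};\,D\le\delta]\le C .
\end{equation}
Hence $\mu$ conditioned on $D\le\delta$ changes by at most $Ce^{-cN}$ per
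step in total variation. Its closed part is the restricted ensemble, which
is therefore stationary for exponentially long times.

{\it Proof of Theorem~\ref{t:state}.}
By Lemma~\ref{l:laplace}, under $\nu$ the pair $(\xi,\YY/\sqrt N)$
converges, with all its moments, to independent Gaussians of covariances
$\XX$ and $2\beta\lambda$ times the identity. Let ${\cal O}$ be $1$,
$\YY^2/N$, or $\xi_{-\kk}(0)\xi_\kk(j)$. H\"older's inequality and
Lemma~\ref{l:barrier} give
\[
\big|\EE_0[{\cal O}(e^{-U}-e^{-U'});D\le\delta]\big|
\le C\big(\EE_0|1-e^{U''}|^m\big)^{1/m},
\]
with $m=2p/(p-1)$. By (\ref{tail}) the right side tends to zero as the
Fej\'er order grows, uniformly in $N$. In view of (\ref{norm}) we may
therefore replace $U$ by $U'$ and let the order grow at the end.

At a fixed large order, $e^{-U'}=e^{-U}e^{U''}$ restricted to $D\le\delta$
has a bounded moment of some order greater than one. So we can pass to the
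limit $N\to\infty$. By (\ref{quad}) the limit is the Gaussian law above,
reweighted by $e^{-(\xi,v'\xi)/2}$. This leaves the law of $\YY/\sqrt N$
unchanged, whence $\rho_s/\rho\to1$. The covariance of $\xi$ becomes
$\XX(1+v'\XX)^{-1}$.

At Matsubara frequency $\omega$ the eigenvalue of $\XX$ is
$\tau\sinh\tau\varepsilon_k/(\cosh\tau\varepsilon_k-\cos\tau\omega)$. As
$v'_\kk\to v_\kk$, that of the new covariance tends to
\[
\frac{\tau\sinh\tau\varepsilon_k}{\cosh\tau E_\kk-\cos\tau\omega},
\]
which is the transform of (\ref{Fk}). The condition $E_\kk>0$ is
equivalent to $1+v_\kk\chi^B_\kk>0$. \qed

The quench inherits the winding of this ensemble. The part of $\nu$ with
$U\le K$ stays below $e^K\ww$ at all steps, and $\nu(U>K)$ is uniformly
small for large $K$. So an event of vanishing probability in the
restricted ensemble, such as $|\YY|=o(\sqrt N)$, has vanishing probability
at any given step $n\le e^{cN/2}$.

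{\it Proof of Theorem~\ref{t:fast}.}
The idea is that the run produces entropy at a definite rate for as long
as it remains fluid, and only $O(N)$ entropy is available. Let $\Psi_m^2$,
with $\Psi_m\ge0$, be the density with respect to $\mu$ of the law at step
$m$. Since $|U|\le CN$, we have $\Psi_0^2\le e^{CN}$, and the same bound
holds at all steps. We proceed in four stages.

{\sl (a) Entropy production.} A wiggle of bead $b$ has proposal density
and acceptance probability bounded below. So it dominates a fixed multiple
of the heat-bath move, which redraws $b$ from its conditional law under
$\mu$. Write $\Ent_b$ and $\Var_b$ for entropy and variance under that
law, taken to be zero if $b$ does not have two neighbors.

Relative entropy is convex and is not increased by moves preserving $\mu$.
Thus it drops at step $m$ by at least $(c/N)\sum_b\mu[\Ent_b\Psi_m^2]$.
We use the standard inequality $\Ent\Psi^2\ge\Var\Psi$ for $\Psi\ge0$. The
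initial relative entropy is at most $CN$, so
\begin{equation}\label{budget}
\sum_{m\ge0}\sum_b\mu[\Var_b\Psi_m]\le CN^2 .
\end{equation}

{\sl (b) Blocks.} For boltzmannons call each closed path a block, and set
$\ell=1$. For bosons fix a large integer $\ell$. Cut every cycle, and the
worm, into as many blocks of $\ell n_\tau$ consecutive beads as possible,
with a frozen bead before and after each block. Freeze the remaining beads
too. If there are at most $N/\ell^2$ cycles, the number of blocks is
$(N/\ell)[1+O(1/\ell)]$.

Configurations with more cycles are negligible. Under $\nu$ each cycle
contributes a factor between $1$ and $z_0=\Tr{\cal T}_0$. For a uniform
permutation with $n_c$ cycles and any $y\ge1$, the average of $y^{n_c}$ is
$y(y+1)\cdots(y+N-1)/N!\le(N+1)^y$. Hence
\[
\nu(n_c\ge N/\ell^2)\le(N+1)^{z_0y}\,y^{-N/\ell^2}
\]
for every $y>1$, which decays faster than any exponential. By
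(\ref{close}) and $\Psi_m^2\le e^{CN}$, the same is true at every step.

In stages (c) and (d) we condition $\mu$ on a link structure with at most
$N/\ell^2$ cycles (any link structure for boltzmannons) and on the frozen
beads. Let $\mu_a$ be the law of block $a$ given all other beads. Let
$\nu_a$ be its free law, which is that of a closed path or of a bridge.

The density of $\mu_a$ with respect to $\nu_a$ is proportional to
$\exp(-\tau\sum_{\rm beads}\text{mean field})$, up to a factor
$1+O_\ell(1/N)$. The mean field is bounded, and so are the one-bead
densities of $\nu_a$. Therefore, on $D\le2\delta$, the two laws differ by
$O_\ell(\delta+1/N)$ in total variation. Here and below, only error terms
with the subscript $\ell$ have constants depending on $\ell$.

{\sl (c) The unstable mode.} Choose $\kk$ with $-v_\kk\chi_\kk=\kappa$. Let
$G_a$ be the sum of $\cos\kk\cdot\rr$ over the beads of $a$, and put
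\[
G=\sum_aG_a,\qquad B=\sum_a\big(\mu_a[G_a]-G_a\big).
\]
Thus $B$ is the drift of $G$ when blocks are redrawn. Let $\Delta_a$
denote the change of a quantity when block $a$ is redrawn from $\mu_a$. We
claim that, for suitable $\ell$ and $\delta$,
\begin{equation}\label{Gamma}
\Gamma=\frac12\sum_a\mu_a[\Delta_aG\,\Delta_aB]\ge cN
\quad\text{on }D\le2\delta .
\end{equation}

Redrawing $a$ changes the mean field on slice $j$ by $\psi_j/N$, where
$\psi_j(\rr)$ is the sum of $v(\rr-\rr_{\rm new})-v(\rr-\rr_{\rm old})$
over the $\ell$ beads of $a$ on that slice. We have
\[
\|\psi_j\|_\infty\le2\ell\|v\|_\infty,\qquad
\sum_j\int\psi_j\cos\kk\cdot\rr=v_\kk\,\Delta_aG .
\]
For another block $a'$, let $H_{a'}$ be the sum of the $\psi_j$ over its
beads. The law $\mu_{a'}$ is reweighted by $e^{-\tau H_{a'}/N}$, while
$\mu_a$ does not change. So
\begin{equation}\label{dB}
\Delta_aB=-\Delta_aG-\frac\tau N\sum_{a'\ne a}
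\Cov_{\mu_{a'}}(G_{a'},H_{a'})+O_\ell(1/N).
\end{equation}
In particular $\Delta_aG$ and $\Delta_aB$ are $O_\ell(1)$ everywhere. The
free covariances are
\begin{align}
\tau\Cov_{\nu_{a'}}(G_{a'},H_{a'})&=\ell\chi_\kk v_\kk\Delta_aG+O(\ell),\label{cov}\\
\tau\Var_{\nu_a}G_a&=\ell n_\tau\chi_\kk/2+O(1).\label{var}
\end{align}
For a closed path these hold with no error term, by translation invariance
and the definition of $f^d_\kk$.

For a bridge, number the beads $1,\ldots,\ell n_\tau$. Take two of them,
$i\le i'$, and let $e=\min(i,\ell n_\tau+1-i')$ be their distance from the
ends. We have $|p_{m\tau}-1|\le C\vartheta^m$ for $m\ge1$ and some
$\vartheta<1$. So their joint law is within $C\vartheta^e$ of that of the
stationary free walk, and both laws are within $C\vartheta^{i'-i}$ of
product measures. Hence the covariance of $\cos\kk\cdot\rr$ at one bead
and a bounded function $\psi$ at the other is
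\[
e^{-\tau\varepsilon_k(i'-i)}\int\psi\cos\kk\cdot\rr
+O\big(\|\psi\|_\infty\vartheta^{\max(e,\,i'-i)}\big).
\]
The errors are summable over all pairs, uniformly in $\ell$. Summing the
main terms with
$\tau\sum_{m\in\mathbb Z}e^{-\tau\varepsilon_k|m|}=\chi^B_\kk$ costs a
further boundary error $O(\|\psi\|_\infty)$. This gives (\ref{cov}) and
(\ref{var}).

Insert (\ref{cov}) in (\ref{dB}), and use the number of blocks and
$|\Delta_aG|\le2\ell n_\tau$. On $D\le2\delta$ we find
\[
\Delta_aB=(\kappa-1)\Delta_aG+O(1)+O_\ell(\delta+1/N),
\]
where the $O(1)$ term is absent for boltzmannons. Also
$\mu_a[(\Delta_aG)^2]\ge\Var_{\mu_a}G_a$. By (\ref{var}),
\[
\mu_a[\Delta_aG\,\Delta_aB]\ge
\frac{(\kappa-1)\ell n_\tau\chi_\kk}{4\tau}-O(1)-O_\ell(\delta+1/N),
\]
again without the $O(1)$ term for boltzmannons. Choosing $\ell$ large for
bosons, and then $\delta$ small, proves (\ref{Gamma}). From now on $\ell$
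is fixed.

{\sl (d) The fluid cannot hold probability.} We integrate by parts, in the
spirit of the Bochner identity for jump processes \cite{Boudou}. Let
$\langle\cdot\rangle_a$ be the average over a configuration drawn from
$\mu$ and its copy with block $a$ redrawn. This pair is exchangeable. Put
\[
{\cal E}(\Phi,\Psi)=\frac12\sum_a\langle\Delta_a\Phi\,\Delta_a\Psi\rangle_a .
\]
Let $\Phi$ vanish for $D>2\delta$. By exchangeability,
${\cal E}(G,B\Phi^2)=-\mu[B^2\Phi^2]$. Expanding $\Delta_a(B\Phi^2)$ and
using exchangeability again gives
\[
\mu[(B^2+\Gamma)\Phi^2]
=-\frac12\sum_a\big\langle\Delta_aG\,(2B+\Delta_aB)\,\Phi\,\Delta_a\Phi\big\rangle_a .
\]
By the Cauchy--Schwarz inequality the right side is at most
$\mu[(B^2+1)\Phi^2]+CN{\cal E}(\Phi,\Phi)$. With (\ref{Gamma}) this yields
$\mu[\Phi^2]\le C{\cal E}(\Phi,\Phi)$.

Now take $\Phi=\theta(D)\Psi$, where $0\le\theta\le1$ is Lipschitz, equal
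to $1$ below $\delta$ and to $0$ above $2\delta$. Then
$|\Delta_a\Phi|\le|\Delta_a\Psi|+C|\Psi|/N$, and so
\[
\mu[\Psi^2;D\le\delta]\le C{\cal E}(\Psi,\Psi)+C\mu[\Psi^2]/N .
\]
Each $\mu_a$ has a density bounded above and below with respect to the
uniform product measure. The Efron--Stein inequality for that measure
therefore gives ${\cal E}(\Psi,\Psi)\le C\sum_b\mu[\Var_b\Psi]$.

Set $\Psi=\Psi_m$ and average over the frozen beads and the link
structures. We obtain
\[
{\rm Prob}(D\le\delta\text{ at step }m)\le C\sum_b\mu[\Var_b\Psi_m]+C/N .
\]
Summing over $m$ and using (\ref{budget}) completes the proof. \qed

{\it Proof of Corollary~\ref{c:window}.}
The bounds on $\chi^B_\kk$ give $\kappa^B\le g/g_*+\tau\max|\hat u|$, which
is less than $1$ for large $n_\tau$. For large $L$ there are wave-vectors
with modulus close to $k_0$. So by (\ref{ratio}),
$\kappa^d\ge R(x_0)g/g_*-o(1)>1$. The three theorems then give (ii) and
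(iii). In the last case of the corollary,
$\kappa^d\le\beta\max(-\hat u)<1$ and $\kappa^B\ge g/g_*-o(1)>1$.

For (i) we use a body-centered cubic density wave, whose cubic invariant
drives first order freezing \cite{Alexander}. Choose
$q\in(2\pi/L)\mathbb N$ with $k=\sqrt2q$ close to $k_0$. With
$c_i=\cos qr_i$ for the three coordinates, put
\[
y=(c_1c_2+c_2c_3+c_3c_1)/5 .
\]
Then $y\ge-1/5$, $-\bm\nabla^2y=k^2y$, and
\[
\int y^2=\frac{12}{20^2},\qquad\int y^3=\frac{48}{20^3},\qquad
\int y^4=\frac{540}{20^4}.
\]
Place all particles in the orbital $\sqrt{1+y}$. The energy per particle
tends to
\[
\frac{\varepsilon_k}4\int y\ln(1+y)+\frac{\hat u(k)}2\int y^2 .
\]
For $y\ge-1/5$ we have $y\ln(1+y)\le y^2-y^3/2+5y^4/12$. So this energy is
at most $\frac14[0.947\,\varepsilon_k+2\hat u(k)]\int y^2$, which is
negative for $g>0.95g_*$ and large $L$.

The primitive partition function is at least $\Tr e^{-\beta{\cal H}}$, by
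the Araki--Lieb--Thirring inequality \cite{Araki} and the Trotter formula.
The ideal Bose partition function is bounded. Hence
$\EE_0e^{-U}\ge e^{c_2N}$ for some $c_2>0$, and (\ref{norm}) shows that
$D\le\delta$ has exponentially small equilibrium probability.

The same lower bound shows that $U\le-c_2N/2$ with equilibrium probability
tending to one. The equilibrium density with respect to $\nu$ is at most
$e^{CN}$, so (\ref{tail}) with large $t$ gives $|U''|\le c_2N/4$ with
probability tending to one. By (\ref{quad}), one of finitely many
wave-vectors with $v_\kk<0$ must then have $S(\kk)\ge cN$. \qed

Two features of the simulations of Ref.~\cite{Fantoni} can be added. The
first is the grand canonical ensemble. Let $N$ set only the scale of the
potential, let $N'$ be the actual number of bosons, and take the chemical
potential equal to $\hat u(0)>0$. The ideal partition functions lie
between $1$ and a constant. So, relative to $N'=N$, the weight $e^{-U}\nu$
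of a sector with $N'\le2N$ is multiplied by at most
$C\exp[-\beta\hat u(0)(N'-N)^2/2N]$. Its inter-action is $N'/N$ times the
canonical one, which Lemma~\ref{l:barrier} tolerates for $N'/N\le\sqrt p$.
The proof of Theorem~\ref{t:slow} then applies with $D+|N'/N-1|$ in place
of $D$.

The second is a hard core of diameter $\sigma_0$, at a sufficiently small
but fixed packing fraction $\eta=\pi\rho\sigma_0^3/6$. The quench now
starts from $\nu$ conditioned on the absence of overlaps. Under $\nu$ and
under $\mu$, each bead has a bounded density given any set of other beads.
Placing the beads one at a time, we see that the absence of overlaps has
probability at least $(1-C\eta)^{Nn_\tau}$. The core can only lower
$\ww(\Sigma)$, so Theorem~\ref{t:slow} and part (i) of the corollary lose
only a factor $e^{C\eta N}$ and remain true.

In Theorem~\ref{t:fast} the core shifts each $\mu_a$ by $O_\ell(\eta)$.
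Redrawing one block changes the region allowed to another by a measure
$O_\ell(\eta/N)$. So $\delta$ becomes $\delta+\eta$ in the error terms of
stage (c). The Efron--Stein step is replaced by joining two allowed
positions of a block, one bead at a time, through a third position that
overlaps neither. At least half of all positions will serve.

Theorem~\ref{t:state} holds with a core if $N^2\sigma_0^3\to0$, since
overlaps then have vanishing probability under $\nu$. The three theorems
thus cover hard-core square wells that are wide and shallow. At fixed
$n_\tau$ the primitive approximation does not resolve so small a core, so
this extension is a statement about the algorithm.

As for size effects, the window (\ref{window}) is the same for all large
boxes. It is therefore not caused by a mismatch between the box and the
crystal. The constants $c$ and $\delta$ may depend on $L$, however, and we
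have not taken the infinite volume limit at fixed density. Nor have we
identified the lattice of the ordered state, which may itself be a
supersolid.

We turn finally to the plateau. As $\tau\to0$, $E_\kk$ becomes the
Bogoliubov energy $\sqrt{\varepsilon_k^2+2\varepsilon_kv_\kk}$, known
rigorously for mean-field potentials of positive type \cite{Seiringer}.
Theorem~\ref{t:state} shows that it also controls the metastable state,
with
\begin{equation}
F_\kk(\beta/2)/F_\kk(0)\to1/\cosh(\beta E_\kk/2)
\end{equation}
for even $n_\tau$. If $\beta E_\kk$ is large, $F_\kk$ decays exponentially
and levels off only around $t=\beta/2$. As $\kappa\to1$ the roton energy
vanishes, and at the roton wave-vector $F_\kk$ becomes flat over the whole
interval. Yet the state is homogeneous, fully superfluid, and described by
a single mode of positive frequency. So an imaginary time plateau does not
by itself indicate arrest. In the present model it announces the loss of
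metastability.

In conclusion, in the high density regime a quenched quantum fluid lives
for exponentially many Monte Carlo steps when $\kappa<1$ and for at most
quadratically many when $\kappa>1$. The statistics enters $\kappa$ only
through the ideal response. A boltzmannon path must close after a time
$\beta$, while most boson beads lie on much longer cycles, and the two
respond differently to a density wave. At low temperature this protects a
supercooled superfluid under conditions in which distinguishable particles
order quickly, as argued in Refs.~\cite{jamming,Fantoni}. At higher
temperature the same potential shows the opposite trend, in line with
Ref.~\cite{Cinti}.

All the lifetimes above are counted in simulation steps and not in
physical time. The exponential one comes from a barrier in the path
measure, so no choice of small moves preserving that measure can remove
it.

It remains open to treat dense hard cores, and to find the lifetime at the
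threshold $\kappa=1$.

\end{document}
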